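# A Short Proof of the Optimality of Feedback Schemes for Gaussian Finite-State Markov Channels with Channel State Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Elia, and Tatikonda showed that certain linear feedback schemes achieve the capacity of Gaussian finite-state Markov channels and i.i.d. fading channels with instantaneous or delayed channel state information. In this paper, we prove all of their coding theorems by one short argument, in which a single second-moment inequality bounds both the input power and the probability of error. The argument also shows that multiplexing is unnecessary.

## I. Introduction

Fading channels with channel state information (CSI) have been studied under many assumptions. In [2], the capacity was found when both terminals know the current gain. In [3], one codebook followed by a power control was shown to attain it. In [4], Markov channels with delayed transmitter-side CSI were treated. For channels with output feedback and no fading, the Schalkwijk–Kailath (SK) scheme [5], [6] is capacity-achieving; see [7] for a control interpretation and [8] for a simple derivation.

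In [1], Liu, Elia, and Tatikonda joined these two lines of work. Their main result [1, Theorem 4] states that multiplexed SK subsystems achieve the capacity of a Gaussian finite-state Markov channel with delayed CSI. Their Theorems 2 and 3 cover instantaneous CSI and i.i.d. fading. In each case the proof solves the closed-loop recursion, finds the conditional Gaussian law of the estimate, bounds its bias and variance, and takes the limit of a Q-function. The Markov cases also use counts of visits or transitions and a lemma on the states that receive no power.

Without fading there is a shorter route, in which a moment bound on the estimation error is turned into an error bound by Markov's inequality; see [9] and [10, Lemmas 1 and 2]. Under fading this route falls short of capacity. For i.i.d. gains of nonconstant magnitude, the best exponent of the mean-square error is strictly below the capacity [11].

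In this paper, we show that the short route does reach capacity if Chebyshev's inequality is applied for a fixed state sequence, and the bound is capped at one before averaging. The moment it requires is the one already needed for the power constraint. We also treat an idle subsystem as one whose gain is zero, so that one scalar recursion covers every case. None of the steps of [1] listed above is then needed. What remains is a one-line induction, a telescoping sum, and the ergodic theorem.

The ingredients are known, and our contribution is to show that they suffice. The second-moment recursion and the telescoping identity both occur in [1] and are rederived here. Applying a law of large numbers to the logarithm of the contraction is familiar from posterior matching [12]. Replacing multiplexing by power control follows [3], and a scalar SK-type encoder with state-dependent power was used for stabilization in [13].

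*Organization:* Section II gives the models and the capacity theorem. Section III describes the schemes and proves their optimality. Section IV discusses feedback control, and Section V gives an example. The Appendix contains the converse and a detail concerning the first channel use.

*Notations:* Time starts at 0, and $y_0^k:=(y_0,\dots,y_k)$. The block length is $n$, which is $K+1$ in [1]. Logarithms are natural, and $\mathbf 1(\cdot)$ denotes an indicator.

## II. Channel Models and Capacities

### A. Channel models

The real input $u_k$ produces the output
$$y_k=S_ku_k+N_k. \tag{1}$$
The $N_k$ are i.i.d. standard Gaussian. The message $W$, the state process $\{S_k\}$, and the noise process are mutually independent. The receiver knows the states. At time $k$ the transmitter knows $W$, $y_0^{k-1}$, and $S_0^{k-d}$.

**Definition 1.** The following are the channels of [1].

i) In $\mathcal F_{TCSI}$, $d=0$ and $\{S_k\}$ is a stationary irreducible Markov chain on distinct values $s[1],\dots,s[m]$, with stationary law $\pi$.

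ii) In $\mathcal F_{DTCSI}$, the states are as in i) and $d=1$.

iii) In $\mathcal F_{II,DTCSI}$, $d=1$ and the states are i.i.d. real variables with a finite second moment.

Let $T_k:=S_{k-d}$ be the latest state known to the transmitter. When $d=1$, the symbol $S_{-1}$ stands for a fixed start-up state $s_*$. For $k\ge d$ the pairs $(T_k,S_k)$ have a common law, and $(T,S)$ denotes a pair with that law.

We use the ergodic theorem [14, Ch. 6] in the following form. For each of these state processes, if $\mathbf E|f(T,S)|<\infty$, then
$$\frac1n\sum_{k=0}^{n-1}f(T_k,S_k)\to\mathbf Ef(T,S)\quad\text{almost surely.} \tag{2}$$

### B. Channel capacities

**The operational capacity**

A code of length $n$ has a uniform message $W$ with $M$ values, inputs $u_k(W,y_0^{k-1},S_0^{k-d})$, and a decoder $\hat W(y_0^{n-1},S_0^{n-1})$. For a power budget $\mathcal P>0$, it must satisfy
$$\frac1n\sum_{k=0}^{n-1}\mathbf Eu_k^2\le\mathcal P. \tag{3}$$
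A rate $R$ is achievable if such codes exist for all large $n$, with $\liminf n^{-1}\log M\ge R$ and $PE_n:=\Pr(\hat W\ne W)\to0$. The supremum of the achievable rates is $C^o$.

**The information capacity**

For a power allocation $\gamma(\cdot)\ge0$, put
$$\rho(\gamma):=\tfrac12\mathbf E\log\bigl(1+S^2\gamma(T)\bigr),\qquad C:=\max_{\mathbf E\gamma(T)\le\mathcal P}\rho(\gamma). \tag{4}$$
Gaussian laws maximize entropy for a given second moment, so $C$ is also the maximum of $I(u;y\mid T,S)$ over input laws $\Pr(u\mid T)$ with $\mathbf Eu^2\le\mathcal P$.

Let $\Gamma$ be a maximizer in (4). For finitely many states one exists by compactness. For $\mathcal F_{II,DTCSI}$, the variables $T$ and $S$ are independent, and Jensen's inequality lets us take $\Gamma\equiv\mathcal P$.

**The channel coding theorem**

**Theorem 1.** *For each channel in Definition 1, $C^o=C$.*

*Proof.* Achievability is Theorem 2 below, and the converse is in Appendix A. ∎

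## III. The Optimal Schemes

### A. The communication system

Partition the set of states into measurable classes $B_1,\dots,B_r$. Class $B_j$ has its own subsystem, which stores one real number $z_k^{(j)}$. At time $k$ the subsystem with $T_k\in B_j$ is *active*, the others are *idle*, and the transmitter sends
$$u_k:=\sqrt{\Gamma(T_k)}\,z_k^{(j)}. \tag{5}$$

We now consider any one subsystem $j$ and drop its superscript. Its gain and its growth factors are
$$g_k:=S_k\sqrt{\Gamma(T_k)}\;\mathbf 1(T_k\in B_j),\qquad a_k:=\sqrt{1+g_k^2},\qquad G_k:=\prod_{t<k}a_t,$$
with $G_0=1$. Its update is
$$z_{k+1}:=a_kz_k-\frac{g_k}{a_k}\,y_k. \tag{6}$$
This uses only what the transmitter knows at time $k+1$, and it leaves an idle subsystem unchanged.

When $d=1$, choose the start-up state so that $\Gamma(s_*)\le\mathcal P$. This is possible because $\mathbf E\Gamma(T)\le\mathcal P$.

### B. Encoding and decoding

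Fix $\epsilon\in(0,1)$ and let
$$C_j:=\tfrac12\mathbf E\bigl[\mathbf 1(T\in B_j)\log(1+S^2\Gamma(T))\bigr],\qquad M_j:=\bigl\lfloor e^{n(1-\epsilon)C_j}\bigr\rfloor .$$
Then $\sum_jC_j=C$. The message has $r$ components and $M=\prod_jM_j$ values. Its $j$th component selects $z_0$ among $M_j$ equally spaced points running from $-1$ to $1$, with $z_0=-1$ if $M_j=1$. For each subsystem the receiver chooses the point nearest to
$$\hat z:=\sum_{k=0}^{n-1}\frac{g_k\,y_k}{a_k\,G_{k+1}}. \tag{7}$$

### C. Specializations

**The multiplexed schemes**

Take $B_j=\{s[j]\}$ and set $x_k^{(j)}:=\sqrt{\Gamma(s[j])}\,z_k^{(j)}$. For the active subsystem, (5) and (6) become
$$u_k=x_k^{(j)},\qquad x_{k+1}^{(j)}=a_kx_k^{(j)}-\frac{S_k\Gamma(T_k)}{a_k}\,y_k,\qquad a_k=\sqrt{1+S_k^2\Gamma(T_k)}.$$
These are the encoders of [1, Theorem 2] for $d=0$ and of [1, Theorem 4] for $d=1$. The same scaling turns our message points and (7) into the codebook and estimate of [1], whose constant $\bar a[j]$ equals $e^{C_j}$. The decoders also agree, since the nearest point of a product codebook is found coordinate by coordinate.

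In [1] the start-up state is $s[1]$, so our choice of $s_*$ is a choice of how to number the states. Appendix B shows that any other numbering works as well.

**The scalar scheme**

Take $r=1$. For $\mathcal F_{II,DTCSI}$, scaling by $\sqrt{\mathcal P}$ gives the scheme of [1, Theorem 3]. For the Markov channels we obtain a scheme with power adaptation and no multiplexing.

### D. System dynamics

Let $\mathbf E'$ and $\Pr'$ denote expectation and probability given the message and the entire state sequence. Under this conditioning only the noise is random.

**Lemma 1.** *Every subsystem satisfies*
$$\mathbf E'z_k^2\le1\ \ \text{for all }k,\qquad\text{and}\qquad z_0-\hat z=z_n/G_n .$$

*Proof.* We have $g_ky_k=g_k(g_kz_k+N_k)$: this follows from (1) and (5) if the subsystem is active, and both sides vanish if it is idle. Hence (6) gives $a_kz_{k+1}=z_k-g_kN_k$. Since $z_k$ involves only earlier noise,
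$$\mathbf E'z_{k+1}^2=\frac{\mathbf E'z_k^2+g_k^2}{1+g_k^2}. \tag{8}$$
The first claim follows by induction from $z_0^2\le1$. For the second, divide (6) by $G_{k+1}=a_kG_k$ to get
$$\frac{z_k}{G_k}-\frac{z_{k+1}}{G_{k+1}}=\frac{g_ky_k}{a_kG_{k+1}},$$
and sum over $k<n$. ∎

### E. Coding theorem

**Theorem 2.** *For each channel in Definition 1, each partition, and each $\epsilon\in(0,1)$, the codes above satisfy (3), their rates tend to $(1-\epsilon)C$, and their probability of error tends to zero uniformly over the messages. In particular, the schemes of [1, Theorems 2–4] achieve every rate below capacity.*

*Proof.* The rate $n^{-1}\sum_j\log M_j$ tends to $(1-\epsilon)\sum_jC_j=(1-\epsilon)C$. By (5) and Lemma 1, $\mathbf Eu_k^2\le\mathbf E\Gamma(T_k)\le\mathcal P$ for every $k$.

A subsystem with $M_j=1$ never errs. Any other can err only if $|z_0-\hat z|$ is at least $1/(M_j-1)$, which is half the spacing of its points. By Lemma 1 and Chebyshev's inequality,
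$$\Pr{}'(\text{subsystem }j\text{ errs})\le\Pr{}'\bigl((M_j-1)|z_n|\ge G_n\bigr)\le\min\Bigl\{1,\frac{(M_j-1)^2}{G_n^2}\Bigr\}. \tag{9}$$
If $C_j=0$, the right side is zero. If $C_j>0$, it tends to zero almost surely, because $M_j\le e^{n(1-\epsilon)C_j}$ while $n^{-1}\log G_n\to C_j$ by (2). It is at most one and does not depend on the message. Bounded convergence and a union bound over the $r$ subsystems finish the proof. ∎

**Remark 1.** The case $r=1$ shows that a scalar system achieves capacity even when $\Gamma$ is not constant. The need for multiplexing described in [1, Sec. VII-D] disappears once the input may be a state-dependent multiple of the system state, as in (5).

**Remark 2.** The proof applies to any independent noise variables with mean zero and variance one. For Gaussian noise, Lemma 1 also gives back a Gaussian tail bound. Under $\Pr'$, the variable $z_n$ is then Gaussian with mean in $[-1,1]$ and variance at most one. The left side of (9) is therefore at most $2Q\bigl(G_n/(M_j-1)-1\bigr)$ whenever $G_n\ge M_j-1>0$, where $Q$ is the standard Gaussian tail function.

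## IV. Connections with Feedback Control

The principle that stabilization implies reliable communication [7], [1, Sec. VII-B] follows in the same way. Replace $g_k/a_k$ in both (6) and (7) by any controller gain $b_k(S_0^k)$. The sum still telescopes, so an error still requires $|z_n|(M_j-1)/G_n\ge1$. The factor $(M_j-1)/G_n$ tends to zero almost surely and does not depend on the controller.

Hence any controller that keeps $z_n$ bounded in probability gives $PE_n\to0$ at rate $(1-\epsilon)C$. A bounded second moment is enough. The particular gain $g_k/a_k$ also keeps the power within the budget.

## V. A Numerical Example

Let the gains be i.i.d. and uniform on $\{0,1\}$, with $d=1$, $\mathcal P=3$, and $r=1$. The capacity is $0.5$ bit per use, and $G_n=2^L$, where $L$ is binomial with parameters $n$ and $1/2$. For $80$ bits sent in $n=200$ uses, (9) gives
$$PE_n\le\mathbf E\min\{1,4^{80-L}\}\approx3.4\times10^{-3}.$$
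Without the cap at one, the bound would be $4^{80}(5/8)^{200}\approx2\times10^{7}$. That version is dominated by rare state sequences, and it tends to zero only at rates below $\frac12\log_2(8/5)\approx0.339$ bit. This number is the mean-square capacity of [11].

## VI. Conclusions and Future Work

We derived the optimality of the schemes of [1] from the inequality $\mathbf E'z_k^2\le1$. For $k<n$ it gives the power constraint, and for $k=n$ it gives the error bound. The argument relies on both terminals knowing each past gain exactly, and it would be useful to find a counterpart of (8) for imperfect CSI.

## Appendix

### A. The converse proof

This is the usual argument from Fano's inequality and Gaussian maximum entropy [15]; cf. [1], [4].

Given a code, let $\gamma_k(t):=\mathbf E[u_k^2\mid T_k=t]$. If $d=1$, take $\gamma_0$ to be the constant $\mathbf Eu_0^2$. The input $u_k$ is conditionally independent of $S_k$ given $T_k$. This is trivial for $d=0$. For $d=1$ it follows from the Markov property, since $u_k$ is a function of $(W,N_0^{k-1},S_0^{k-1})$. Thus
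$$\mathbf E[y_k^2\mid T_k,S_k]=1+S_k^2\gamma_k(T_k).$$
By (3), the allocation $\bar\gamma:=n^{-1}\sum_k\gamma_k$ satisfies $\mathbf E\bar\gamma(T)\le\mathcal P$. Therefore
$$
\begin{aligned}
I(W;y_0^{n-1},S_0^{n-1})
&\overset{(a)}{=}\sum_k\bigl[h(y_k\mid y_0^{k-1},S_0^{n-1})-h(N_k)\bigr]\\
&\overset{(b)}{\le}\sum_k\rho(\gamma_k)\overset{(c)}{\le}n\rho(\bar\gamma)\le nC .
\end{aligned}
$$
Here (a) uses the chain rule and the independence of the message, states, and noise. In (b) we keep only $(T_k,S_k)$ in the conditioning and apply $h(Y)\le\frac12\log(2\pi e\,\mathbf EY^2)$ conditionally. Step (c) is the concavity of $\rho$.

Fano's inequality now gives $(1-PE_n)\log M\le nC+\log2$, so $C^o\le C$. ∎

### B. An arbitrary start-up state

For $d=1$, the multiplexed scheme of [1] activates the subsystem of $s[1]$ at time 0. The power calculation there does not treat this step separately. We show that (3) holds for all large $n$ however the states are numbered. The rate and error arguments of Theorem 2 do not depend on $s_*$.

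Write $\Gamma_j:=\Gamma(s[j])$. Only the case $\Gamma_1>\mathcal P$ remains. Then $m\ge2$, so $S$ is not almost surely zero. The first-order conditions for (4) give a $\lambda>0$ such that
$$\mathbf E\Bigl[\frac{S^2}{1+S^2\Gamma_j}\Bigm|T=s[j]\Bigr]\le\lambda,\quad\text{with equality if }\Gamma_j>0. \tag{10}$$
Whenever $\Gamma_j>0$, it follows that $\mathbf E[(1+S^2\Gamma_j)^{-1}\mid T=s[j]]=1-\lambda\Gamma_j$, and this number lies in $(0,1)$. For such $j$ we therefore have $C_j>0$, $M_j\to\infty$, and $\mathbf E(z_0^{(j)})^2\to1/3$. We also have $1/\lambda>\Gamma_1$.

By (8), $1-\mathbf E'z_k^2=(1-z_0^2)/G_k^2$. Hence
$$\sum_{k<n}\mathbf Eu_k^2\le n\mathcal P+(\Gamma_1-\mathcal P)-\Delta_n,$$
where
$$\Delta_n:=\sum_j\Gamma_j\bigl(1-\mathbf E(z_0^{(j)})^2\bigr)\;\mathbf E\sum_{k<n}\frac{\mathbf 1(T_k=s[j])}{(G_k^{(j)})^2}.$$

By the strong Markov property, the states that follow successive visits to $s[j]$ are i.i.d. and independent of $S_0$. For $\Gamma_j>0$, the last expectation therefore converges to a geometric sum with ratio $1-\lambda\Gamma_j$. Its value is $1/(\lambda\Gamma_j)$ if $j\ne1$. If $j=1$, the start-up step makes it $1+\beta/(\lambda\Gamma_1)$, where $\beta:=\mathbf E(1+S^2\Gamma_1)^{-1}$.

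Let $\ell$ be the number of indices $j\ne1$ with $\Gamma_j>0$. We claim that $\beta+\ell\ge(1-\pi[1])/2$. This is clear if $\ell\ge1$. If $\ell=0$, then (10) gives $\mathbf E[S^2\mid T=s[j]]\le\lambda$ for all $j\neq1$, and Jensen's inequality yields
$$\beta\ge\frac{1-\pi[1]}{1+\lambda\Gamma_1}\ge\frac{1-\pi[1]}2 .$$
Using $1/\lambda>\Gamma_1$ and $\pi[1]\Gamma_1\le\mathcal P$, we conclude that
$$\lim_{n\to\infty}\Delta_n=\frac23\Bigl(\Gamma_1+\frac{\beta+\ell}{\lambda}\Bigr)\ge\Gamma_1-\frac{\pi[1]\Gamma_1}{3}>\Gamma_1-\mathcal P .$$
So (3) holds for all large $n$. ∎

## References

[1] J. Liu, N. Elia, and S. Tatikonda, "Capacity-achieving feedback scheme for Gaussian finite-state Markov channels with channel state information," arXiv:0808.2089.

[2] A. J. Goldsmith and P. P. Varaiya, "Capacity of fading channels with channel side information," *IEEE Trans. Inf. Theory*, vol. 43, 1997.

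[3] G. Caire and S. Shamai, "On the capacity of some channels with channel state information," *IEEE Trans. Inf. Theory*, vol. 45, 1999.

[4] H. Viswanathan, "Capacity of Markov channels with receiver CSI and delayed feedback," *IEEE Trans. Inf. Theory*, vol. 45, 1999.

[5] J. P. M. Schalkwijk and T. Kailath, "A coding scheme for additive noise channels with feedback—I: No bandwidth constraint," *IEEE Trans. Inf. Theory*, vol. 12, 1966.

[6] J. P. M. Schalkwijk, "A coding scheme for additive noise channels with feedback—II: Band-limited signals," *IEEE Trans. Inf. Theory*, vol. 12, 1966.

[7] N. Elia, "When Bode meets Shannon: Control-oriented feedback communication schemes," *IEEE Trans. Autom. Control*, vol. 49, 2004.

[8] R. G. Gallager and B. Nakiboğlu, "Variations on a theme by Schalkwijk and Kailath," arXiv:0812.2709.

[9] A. Sahai and S. Mitter, "The necessity and sufficiency of anytime capacity for stabilization of a linear system over a noisy communication link, Part I: Scalar systems," arXiv:cs/0601007.

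[10] E. Ardestanizadeh, P. Minero, and M. Franceschetti, "LQG control approach to Gaussian broadcast channels with feedback," arXiv:1102.3214.

[11] L. Xu, L. Xie, and N. Xiao, "Mean square capacity of power constrained fading channels with causal encoders and decoders," arXiv:1509.04784.

[12] O. Shayevitz and M. Feder, "A simple proof for the optimality of randomized posterior matching," arXiv:1507.08929.

[13] L. Su, V. Gupta, and G. Chesi, "Stabilization of linear systems across a time-varying AWGN fading channel," arXiv:1907.13024.

[14] R. Durrett, *Probability: Theory and Examples*, 5th ed. Cambridge University Press, 2019.

[15] T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed. Wiley, 2006.
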